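\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the high spots theorem]{A short proof of the high spots theorem for sloshing in convex axially symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the sloshing problem in a bounded, convex, axially symmetric container satisfying the John condition. Kulczycki and Kwa\'snicki proved that its fundamental eigenvalue is double and that every fundamental eigenfunction is odd and strictly monotonic in a horizontal direction. We give a short proof of their theorem, with no additional assumption on the container. Both assertions come from one inequality for the negative part of the radial derivative of an eigenfunction, which is obtained by integration by parts.
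\end{abstract}

\maketitle

\section{Introduction}

Small free oscillations of an ideal liquid in a container are described by a mixed Steklov eigenvalue problem, called the sloshing problem; see \cite{FK} for its history. The elevation of the free surface is proportional to the trace of an eigenfunction. The points where the elevation of the fundamental mode is extremal are known as `high spots', by analogy with the hot spots of the Neumann Laplacian.

Kulczycki and Kuznetsov \cite{KKu1,KKu2} located the high spots for a class of planar domains and for troughs. Convex containers of revolution were treated by Kulczycki and Kwa\'snicki \cite{KK}, and further shapes were studied numerically in \cite{KKS}. The proof in \cite{KK} has two separate parts. The fundamental eigenvalue is identified by means of stream functions, nodal domains, an auxiliary Dirichlet--Steklov problem and the explicit solutions of Troesch \cite{T}. Monotonicity is obtained by deforming the container into a cylinder, following Jerison and Nadirashvili \cite{JN}; this requires $H^{3/2}$ and Schauder estimates that are uniform in the domain.

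The purpose of this note is to replace both parts by a single test function computation. No deformation, explicit solution or uniform regularity estimate is needed.

\subsection{Sloshing problem}

Let the liquid fill a bounded Lipschitz domain $W \subset \{(x,y,z) \in \R^3 : y<0\}$. Its boundary consists of the free surface $F$, which is a domain in the plane $y=0$, and the bottom $B = \partial W \setminus F$. The sloshing problem is
\begin{equation}\label{slosh}
 \Delta \vp = 0 \ \text{ in } W, \qquad
 \vp_y = \nu \vp \ \text{ on } F, \qquad
 \partial_n \vp = 0 \ \text{ on } B, \qquad
 \int_F \vp = 0 .
\end{equation}
Here $\partial_n$ is the outer normal derivative, and coordinates written as subscripts denote partial derivatives. As usual, eigenfunctions are weak solutions in $H^1(W)$. The trace map $H^1(W) \to L^2(F)$ is compact, so the eigenvalues form a sequence $0<\nu_1 \le \nu_2 \le \dots$, determined by the Rayleigh quotient $\int_W |\nabla \vp|^2 / \int_F \vp^2$.

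\subsection{Axisymmetric containers}

Suppose that $W$ is invariant under rotations about the $y$-axis, and put $x = r\cos\theta$, $z = r \sin\theta$. Let $D$, $F(D)$, $B(D)$ be the sections of $W$, $F$, $B$ by the half-plane $\theta=0$, $r>0$. On $D$, the symbols $\nabla$ and $\dv$ denote the planar operators in the variables $(r,y)$, and integrals are taken with respect to $dr\,dy$. For $m = 0,1,2,\dots$ let
\[
 E_m(u) = \int_D \Bigl( r|\nabla u|^2 + \frac{m^2 u^2}{r} \Bigr), \qquad
 N(u) = \int_{F(D)} r u^2 \, dr .
\]
By Fourier expansion in $\theta$, each eigenspace of \eqref{slosh} is spanned by functions of the form $u(r,y)\cos m\theta$ and $u(r,y)\sin m\theta$, where
\begin{equation}\label{reduced}
 \dv(r\nabla u) = \frac{m^2 u}{r} \ \text{ in } D, \qquad
 u_y = \nu u \ \text{ on } F(D), \qquad
 \partial_n u = 0 \ \text{ on } B(D).
\end{equation}
The lowest eigenvalue belonging to a given $m$ is
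\begin{equation}\label{min}
 \nu_{m,1} = \min \{ E_m(u) : N(u) = 1 \},
\end{equation}
where $u$ ranges over the functions for which $u \cos m\theta$ lies in $H^1(W)$ and has mean zero on $F$. The minimizers are exactly the corresponding normalized eigenfunctions. For every $m \ge 1$ the admissible functions form the Hilbert space
\[
 V(D) = \{ u \in H^1_{\mathrm{loc}}(D) : E_1(u) < \infty \}
\]
with norm $E_1^{1/2}$.

\subsection{Statement of results}

The domain $W$ satisfies the \emph{John condition} if $W \subset F \times (-\infty,0)$. Let $W_+ = W \cap \{x>0\}$. We prove the following result, which is \cite[Theorem~1.1]{KK}.

\begin{theorem}\label{main}
Let $W$ be bounded, convex and axisymmetric, and let it satisfy the John condition. Let $\psi$ be a minimizer in \eqref{min} for $m=1$.
\begin{enumerate}
\item[(i)] We have $\nu_1 = \nu_{1,1}$. This eigenvalue has multiplicity $2$, and its eigenspace is spanned by $\psi\cos\theta$ and $\psi\sin\theta$.
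\item[(ii)] The sign of $\psi$ can be chosen so that $\psi>0$ in $D$. Then $\psi_r>0$ and $\psi_y>0$ in $D$.
\item[(iii)] With this choice, the eigenfunction $\vp = \psi\cos\theta$, which is odd in $x$ and positive in $W_+$, satisfies $\vp_x>0$ in $W$ and $\vp_y>0$ in $W_+$. Every eigenfunction for $\nu_1$ becomes a multiple of $\vp$ after a rotation about the $y$-axis.
\end{enumerate}
\end{theorem}

In particular, the high spots of $\vp$ are the two points where the $x$-axis meets the wall of the container.

The idea of the proof is as follows. Suppose that the bottom is smooth, and let $u$ be an eigenfunction for $\nu_{m,1}$, where $m$ is $0$ or $1$ and $u>0$ if $m=1$. We show that $\min(u_r,0)$, unless it vanishes, is a test function for $\nu_{1,1}$ whose Rayleigh quotient is at most $\nu_{m,1}$, and strictly less if $m=1$. For $m=1$ this forces $u_r \ge 0$. For $m=0$ it gives $\nu_{1,1} \le \nu_{0,1}$, and a remainder term makes this inequality strict.

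Several ingredients have earlier sources. Derivatives of eigenfunctions were used as test functions in convex domains, with a boundary term controlled by curvature, by Payne \cite{P} and by Levine and Weinberger \cite{LW}. Rohleder \cite{R} and Kennedy and Rohleder \cite{KR} proved monotonicity of Neumann eigenfunctions without deformation, using a variational principle for the whole gradient; see also \cite[Section~7]{GHLZ} for a test function argument on right triangles. Closest to our argument is \cite[Lemma~4.12]{KK}, where a truncation of $\vp_x$ is used as a test function \emph{assuming} that the sign of the gradient on the curved wall is known. The deformation in \cite{KK} serves to secure that assumption. What we add is the boundary computation in Proposition~\ref{key}, which makes the assumption unnecessary and also applies to $m=0$. We follow \cite{KK} in using containers with a vertical wall near $F$, and in the routine steps of Section~\ref{sec:mon} concerning $\psi_y$ and strict positivity.

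No result of these papers is used below. Our computation relies on convexity, so it does not give the extension of (ii) to certain nonconvex containers in \cite[Theorem~3.3]{KK}.

\subsection{Organization of the paper}

In Section~\ref{sec:app} we approximate $W$ from outside by containers with a smooth bottom. Section~\ref{sec:key} contains the main inequality. We deduce monotonicity in Section~\ref{sec:mon} and identify $\nu_1$ in Section~\ref{sec:eig}.

From now on a \emph{container} is a domain satisfying the assumptions of Theorem~\ref{main}, scaled so that $F$ is the unit disk. Its section has the form
\begin{equation}\label{graph}
 D = \{ (r,y) : 0<r<1, \ g(r)<y<0 \},
\end{equation}
where $g$ is negative, convex and nondecreasing on $[0,1)$.

\section{Approximation of the domain}\label{sec:app}

We begin with standard properties of the minimization problem.

\begin{lemma}\label{ground}
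For $m=1$ the minimizer in \eqref{min} is unique up to sign and has no zeros in $D$. Let $\psi$ be the positive one. If $w_k \in V(D)$ satisfy
\[
 w_k \ge 0, \qquad N(w_k) = 1, \qquad \limsup_{k\to\infty} E_1(w_k) \le \nu_{1,1},
\]
then $w_k \to \psi$ in $V(D)$.
\end{lemma}

\begin{proof}
If $u$ is a minimizer, then so is $|u|$. Thus $|u|\cos\theta$ is harmonic and nonnegative in $W_+$, hence positive there, and $u$ has no zeros in $D$. Uniqueness follows, because two linearly independent eigenfunctions would have a nontrivial linear combination vanishing at a given point of $D$.

The sequence $w_k$ is bounded in $V(D)$. Any weak subsequential limit $w$ satisfies $w \ge 0$ and $E_1(w) \le \nu_{1,1}$, and $N(w)=1$ by compactness of the trace. Hence $w=\psi$. So $w_k \to \psi$ weakly, and since $\limsup E_1(w_k) \le E_1(\psi)$, the convergence is strong.
\end{proof}

\begin{definition}
A container is \emph{regular} if $B(D)$ is a $C^\infty$ curve which is horizontal near the axis and vertical near the point $(1,0)$.
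\end{definition}

\begin{lemma}\label{approx}
For every container $W$ there are regular containers $W_k \supset W$, with the same free surface, such that for each $m$
\[
 \limsup_{k\to\infty} \nu_{m,1}(W_k) \le \nu_{m,1}(W).
\]
\end{lemma}

\begin{proof}
Let $g$ be as in \eqref{graph}, and let $\ell_1,\ell_2,\dots$ be affine functions supporting $g$ at a dense sequence of points of $(0,1)$. Put
\[
 g_k = \max \bigl\{ g(0) - \tfrac1k, \ \ell_1 - \tfrac2k, \ \dots, \ \ell_k - \tfrac2k \bigr\}.
\]
Then $g_k$ is convex and constant near $0$, we have $g(0)-1 \le g_k \le g - 1/k$, and $g_k \to g$ pointwise on $(0,1)$. The graph of $g_k$ over $[0,1]$, followed by the vertical segment up to $(1,0)$, is a convex polygonal line whose corners lie outside $\overline D$. Round off each corner smoothly, preserving convexity, within a small disk disjoint from $\overline D$. The resulting curve defines a regular container $W_k \supset W$, and $|W_k \setminus W| \to 0$.

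Let $u$ be a minimizer in \eqref{min} for $W$. Extend $u\cos m\theta$ to a function in $H^1(\R^3)$, and keep only the $\cos m\theta$ term of its Fourier series in $\theta$. This gives an extension $f \in H^1(\R^3)$ which is a test function for every $\nu_{m,1}(W_k)$. Its trace on $F$ does not depend on $k$, and $\int_{W_k} |\nabla f|^2 \to \int_W |\nabla f|^2$. The lemma follows.
\end{proof}

\section{The radial derivative in regular containers}\label{sec:key}

We use classical local regularity for the Neumann problem (see \cite[Chapter~2]{G} and \cite[Section~6.7]{GT}). Let $v \in H^1$ be a weak solution of $\Delta v = f$ with $\partial_n v = 0$ on a smooth open part of the boundary. Then, locally in the interior and up to that part, $f \in H^j$ implies $v \in H^{j+2}$ for $j \ge 0$, and $f \in C^{0,1/2}$ implies $v \in C^{2,1/2}$.

\begin{lemma}\label{smooth}
In a regular container every eigenfunction $\vp$ belongs to $C^2(\overline W)$.
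\end{lemma}

\begin{proof}
Since the bottom is smooth, only a neighborhood of $\overline F$ needs attention. There $W$ coincides with a cylinder $F \times (-\delta,0)$. The function $v = e^{-\nu y}\vp$ satisfies
\[
 \Delta v = f, \qquad f = -2\nu v_y - \nu^2 v,
\]
with $\partial_n v = 0$ both on $F$ and on the lateral wall. Extend $v$ and $f$ evenly in $y$. Then $\Delta v = f$ holds weakly in $F \times (-\delta,\delta)$, with the Neumann condition on the smooth lateral wall. Even extension preserves the classes $L^2$, $H^1$ and $C^{0,1/2}$. Hence, near $\overline F$, starting from $f \in L^2$ we obtain in turn $v \in H^2$, $f \in H^1$, $v \in H^3 \subset C^{1,1/2}$, $f \in C^{0,1/2}$ and $v \in C^{2,1/2}$.
\end{proof}

In a regular container, parametrize $B(D)$ by arc length $s$, from the axis to $(1,0)$, and denote $d/ds$ by a prime. Let $(\alpha,\beta) = (r',y')$ be the unit tangent, so that the outer normal is $(\beta,-\alpha)$. By convexity the tangent turns monotonically from $(1,0)$ to $(0,1)$. Thus
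\begin{equation}\label{signs}
 \alpha \ge 0, \qquad \beta \ge 0, \qquad \kappa := \alpha\beta' - \alpha'\beta \ge 0 .
\end{equation}
For $w \in V(D)$ put
\[
 J(w) = \int_D w w_r .
\]
This is a continuous quadratic form on $V(D)$, for any container, because
\begin{equation}\label{amgm}
 |w w_r| \le \frac12 \Bigl( r w_r^2 + \frac{w^2}{r} \Bigr).
\end{equation}
The next proposition is the main step of the proof.

\begin{proposition}\label{key}
Let $W$ be regular and $m \in \{0,1\}$. Let $u$ be a minimizer in \eqref{min}, positive if $m=1$, and let $w = \min(u_r,0)$. Then $w \in V(D)$, $J(w) \ge 0$, and
\begin{equation}\label{eq:key}
 E_1(w) + J(w) + m^2 \int_D \frac{w^2}{r} \le \nu_{m,1} N(w).
\end{equation}
\end{proposition}

\begin{proof}
Put $a = u_r$ and $b = u_y$. By Lemma~\ref{smooth}, $a,b \in C^1(\overline D)$. On the axis we have $a=0$ if $m=0$, while $u=0$ and $a \ge 0$ if $m=1$. Hence $w$ is Lipschitz and $|w| + m|u| \le Cr$. In particular $w \in V(D)$, and the divergence theorem gives
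\begin{equation}\label{J}
 J(w) = \frac12 \int_D (w^2)_r = \frac12 \int_{B(D)} \beta w^2 \, ds \ge 0 .
\end{equation}

The equation in \eqref{reduced} reads
\begin{equation}\label{first}
 a_r + b_y = \frac{m^2 u}{r^2} - \frac{a}{r}.
\end{equation}
Differentiating it and the condition on $F(D)$ with respect to $r$, and using $b_r = a_y$, we get
\[
 \dv(r\nabla a) = (1+m^2)\frac{a}{r} - \frac{2m^2 u}{r^2} \ \text{ in } D,
 \qquad a_y = \nu_{m,1}\, a \ \text{ on } F(D).
\]
The field $rw\nabla a$ is continuous on $\overline D$, locally Lipschitz in $D$, and has bounded divergence, so the divergence theorem applies to it. Since $wa = w^2$, $\nabla w \cdot \nabla a = |\nabla w|^2$ a.e., and $m^2 uw \le 0$, we obtain
\begin{equation}\label{green}
 E_1(w) + m^2 \int_D \frac{w^2}{r} \le \nu_{m,1} N(w) + \int_{B(D)} r w \, \partial_n a \, ds .
\end{equation}

It remains to bound the last integral by $-J(w)$. By \eqref{first} and $a_y = b_r$,
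\begin{equation}\label{normal}
 \partial_n a = \beta a_r - \alpha a_y = \beta \Bigl( \frac{m^2 u}{r^2} - \frac{a}{r} \Bigr) - b' \qquad \text{on } B(D).
\end{equation}
The Neumann condition says that $(a,b) = (\alpha u', \beta u')$ on $B(D)$. Put $p = \min(u',0)$, a Lipschitz function of $s$. Then $w = \alpha p$, and $b = \beta p$ on the open set where $p \ne 0$. Therefore, for almost every $s$,
\begin{equation}\label{curv}
 w b' = \alpha p \, (\beta p)' = \tfrac12 (\alpha\beta p^2)' + \tfrac12 \kappa p^2 \ge \tfrac12 (\alpha\beta p^2)' .
\end{equation}
Multiply \eqref{normal} by $rw$, use \eqref{curv} and $\beta m^2 uw \le 0$, and integrate by parts along $B(D)$. The product $r\alpha\beta p^2$ vanishes at both ends, since $r=0$ at one and $\alpha=0$ at the other. As $r' = \alpha$, we find
\begin{align*}
 \int_{B(D)} r w \, \partial_n a \, ds
 &\le - \int_{B(D)} \beta w^2 \, ds - \frac12 \int_{B(D)} r \, (\alpha\beta p^2)' \, ds \\
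 &= - \int_{B(D)} \beta w^2 \, ds + \frac12 \int_{B(D)} \beta \alpha^2 p^2 \, ds = -J(w),
\end{align*}
by $\alpha p = w$ and \eqref{J}. Together with \eqref{green} this proves \eqref{eq:key}.
\end{proof}

\section{Monotonicity of the odd eigenfunction}\label{sec:mon}

In this section $\psi$ is the positive minimizer from Lemma~\ref{ground}, and $\vp = \psi\cos\theta$.

\begin{lemma}\label{weak}
If $W$ is regular, then $\psi_r \ge 0$ and $\psi_y \ge 0$ in $D$.
\end{lemma}

\begin{proof}
Let $w = \min(\psi_r,0)$. By \eqref{min} we have $\nu_{1,1} N(w) \le E_1(w)$, so Proposition~\ref{key} with $m=1$ gives $\int_D w^2/r = 0$. Thus $\psi_r \ge 0$.

Now let $b = \psi_y$. The Lipschitz function $v = \min(b,0)$ vanishes on the axis, where $\psi = 0$, and on $F(D)$, where $b = \nu_{1,1}\psi \ge 0$. It also vanishes at the points of $B(D)$ with $\alpha>0$, because $\alpha b = \beta\psi_r \ge 0$ there. The rest of $B(D)$ is a vertical segment, on which $\psi_r = 0$ and hence $\partial_n b = \psi_{ry} = 0$. So $v\,\partial_n b = 0$ on $\partial D$. Since $\dv(r\nabla b) = b/r$, the divergence theorem for $rv\nabla b$ gives $E_1(v) = 0$. Thus $v=0$.
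\end{proof}

\begin{proposition}\label{strict}
For every container, $\vp_x>0$ in $W$ and $\vp_y>0$ in $W_+$. In particular, $\psi_r>0$ and $\psi_y>0$ in $D$.
\end{proposition}

\begin{proof}
Take $W_k$ from Lemma~\ref{approx}, and let $\psi_k$ be the restriction to $D$ of the positive minimizer for $\nu_{1,1}(W_k)$. Then $N(\psi_k)=1$ and $E_1(\psi_k) \le \nu_{1,1}(W_k)$, so $\psi_k \to \psi$ in $V(D)$ by Lemma~\ref{ground}. Lemma~\ref{weak} now yields $\psi_r \ge 0$ and $\psi_y \ge 0$ in $D$. Hence the harmonic functions
\[
 \vp_x = \psi_r \cos^2\theta + \frac{\psi}{r}\sin^2\theta, \qquad
 \vp_y = \psi_y \cos\theta
\]
are nonnegative in $W$ and in $W_+$, respectively. Neither vanishes identically: the first because $\psi>0$, the second because $\psi_y = \nu_{1,1}\psi$ on $F(D)$ and $N(\psi)=1$. By the strong maximum principle both are positive. Taking $\theta = 0$ gives the assertion about $\psi$.
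\end{proof}

\section{Fundamental eigenvalue}\label{sec:eig}

We now apply Proposition~\ref{key} with $m=0$.

\begin{proposition}\label{gap}
For every container, $\nu_{0,1} > \nu_{1,1}$.
\end{proposition}

\begin{proof}
Suppose that $\nu_{0,1}(W) \le \nu_{1,1}(W)$. Take $W_k$ from Lemma~\ref{approx}, with sections $D_k \supset D$, and let $u_k$ be a minimizer for $\nu_{0,1}(W_k)$. On $F$ it is nonzero and has mean zero, so it is not constant. After a change of sign, $\partial_r u_k < 0$ somewhere on $F(D)$. Hence $\min(\partial_r u_k,0)$ has a constant multiple $w_k \ge 0$ with $N(w_k)=1$. By Proposition~\ref{key},
\begin{equation}\label{two}
 E_1(w_k) \le \nu_{0,1}(W_k) \qquad \text{and} \qquad E_1(w_k) + J(w_k) \le \nu_{0,1}(W_k),
\end{equation}
where the integrals are taken over $D_k$. The integrands of $E_1$ and of $E_1+J$ are nonnegative, the latter by \eqref{amgm}. So both inequalities remain true with the integrals taken over $D$.

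By Lemma~\ref{approx} and our supposition, $\limsup \nu_{0,1}(W_k) \le \nu_{1,1}(W)$. The first inequality in \eqref{two} and Lemma~\ref{ground} then show that $w_k \to \psi$ in $V(D)$. Passing to the limit in the second one, we get
\[
 \nu_{1,1}(W) + \int_D \psi\psi_r \le \nu_{1,1}(W).
\]
This is impossible, since $\psi\psi_r>0$ in $D$ by Proposition~\ref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $m \ge 2$ and $u$ is a minimizer for $\nu_{m,1}$, then $\nu_{m,1} = E_m(u) > E_1(u) \ge \nu_{1,1}$. Together with Proposition~\ref{gap}, this shows that $\nu_1 = \nu_{1,1}$ and that only $m=1$ contributes to its eigenspace. By Lemma~\ref{ground} the eigenspace is spanned by $\psi\cos\theta$ and $\psi\sin\theta$, which proves (i). Each of its elements has the form $c\,\psi\cos(\theta-\theta_0)$, which gives the last sentence of (iii). The inequalities in (ii) and (iii) were proved in Lemma~\ref{ground} and Proposition~\ref{strict}.
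\end{proof}

\end{document}
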